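\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\seg}[2]{\langle #1,#2\rangle}

\title{The Vervaat transform for non-colliding Brownian bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vervaat's transform turns two independent Brownian bridges into two non-colliding ones and an independent uniform time. We extend it to any number of paths. An explicit transform merges $n-1$ non-colliding bridges and an independent bridge into $n$ non-colliding bridges. The time of the minimum is replaced by the $n-1$ times which maximize a last passage functional. These times are independent and uniform, they are independent of the output, and together with the output they determine the input. By iteration, $n$ independent Brownian bridges are in measure-preserving bijection with $n$ non-colliding bridges and $n(n-1)/2$ independent uniform times. The proof rests on a cycle lemma for rectangular Young tableaux.
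\end{abstract}

\noindent\textbf{Keywords:} cycle lemma; Dyson Brownian motion; last passage percolation; non-colliding bridges; path transformation; Vervaat transform.\\
\textbf{AMS MSC:} 60J65; 60C05; 60B20.

\section{Introduction and main results}

Prompted by the quantile transform of Assaf et al.\ \cite{AFP}, Lupu, Pitman and Tang \cite{LPT} determined what becomes of a Brownian bridge with arbitrary endpoint when its increments are read cyclically from the time of its minimum. Their work grows out of the following result of Vervaat and Biane. For a continuous function $f$ on $[0,1]$ with $f(0)=f(1)=0$, extended to $\R$ with period $1$, let
\begin{equation}\label{shift}
\theta_vf(t):=f(v+t)-f(v)\quad\mbox{for}~0\le t\le1.
\end{equation}

\begin{theorem}\cite{Vervaat,Biane}\label{VB}
Let $B$ be a standard Brownian bridge and $U$ the time of its minimum. Then $\theta_UB$ is a normalized Brownian excursion, $U$ is uniform on $[0,1]$, and the two are independent.
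\end{theorem}

Versions for L\'evy processes are due to Chaumont \cite{Chaumont}, Miermont \cite{Miermont}, Fourati \cite{Fourati} and Uribe Bravo \cite{Uribe}. Bertoin et al.\ \cite{BCP} and Chaumont and Uribe Bravo \cite{CU} shifted at other random times, and Pitman and Uribe Bravo \cite{PU} used the transform to describe the excursions above a convex minorant. These results deal with one real-valued path. Among constructions with several paths, the cyclic lemma of Chaumont and Liu \cite{CL} has several time parameters, and the periodic Pitman transform of Corwin et al.\ \cite{CGS} maps independent bridges to independent bridges.

Up to a factor $\sqrt2$, an excursion is the gap between two non-colliding bridges, just as the three dimensional Bessel process is the gap between two non-colliding Brownian motions. In this form, Pitman's $2M-X$ theorem \cite{Pitman} was extended to any number of paths by O'Connell and Yor \cite{OY} and Bougerol and Jeulin \cite{BJ}; see also Biane et al.\ \cite{BBO}. We know of no such extension of Theorem \ref{VB}. For $n\ge3$ bridges a common shift does not help, since the $n-1$ gaps are minimal at different times. The transform of \cite{OY} puts the bridges in order but separates their endpoints. It can be conjugated by the space-time change which turns bridges into Brownian motions, but the resulting map produces no uniform times and is not Vervaat's when $n=2$.

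In this paper we extend Theorem \ref{VB} to all $n$. Let $\W_r$ be the set of \emph{watermelons} of rank $r$, that is, of continuous maps $f=(f_1,\dots,f_r):[0,1]\to\R^r$ with $f_1\ge\dots\ge f_r$ and $f(0)=f(1)=0$. We call the $f_j$ the \emph{lines} of $f$. The \emph{Brownian watermelon} of rank $r$ consists of $r$ independent standard Brownian bridges conditioned not to meet on $(0,1)$. Equivalently, it is the process of ordered eigenvalues of an $r\times r$ Hermitian Brownian bridge.

A \emph{pattern} over $t_1\le\dots\le t_r$ is an array $z=(z^\ell_i;\,1\le\ell\le r,\,1\le i\le r-\ell+1)$ with first row $z^1_i=t_i$ and with $z^\ell_i\le z^{\ell+1}_i\le z^\ell_{i+1}$. With $f_0:=0$, define the \emph{passage function} of $f$ by
\begin{equation}\label{passage}
F_f(t_1,\dots,t_r):=\max_{z}\ \sum_{\ell=1}^r\sum_{i=1}^{r-\ell+1}(f_\ell-f_{\ell-1})(z^\ell_i),
\end{equation}
where $z$ runs over the patterns over $(t_1,\dots,t_r)$, and extend it symmetrically to $[0,1]^r$. This is the last passage value of $r$ non-crossing paths which start at time $0$ and end on the top line at times $t_1,\dots,t_r$. For $r=1$ we have $F_f=f_1$, and for $r=2$,
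$$F_f(s,t)=f_1(s)+f_1(t)-\min_{[s,t]}(f_1-f_2)\quad\mbox{for}~s\le t.$$

We shall see that $F_f$ extends to a function of period $1$ in each variable. Writing $t^{\times j}$ for $j$ copies of $t$, define the \emph{watermelon seen from} $v$ by
\begin{equation}\label{theta}
(\theta_vf)_j(t):=F_f\big(v^{\times (r-j)},(v+t)^{\times j}\big)-F_f\big(v^{\times(r-j+1)},(v+t)^{\times(j-1)}\big).
\end{equation}
It belongs to $\W_r$, it equals $f$ for $v=0$, and it reduces to \eqref{shift} for $r=1$.

Given \emph{marks} $u=(u_1,\dots,u_p)$ with $p\le r$, we look at $f$ from $u_1$ and remove the lowest line, look at what is left from $u_2$ and remove the lowest line, and so on. In the original time variable, the \emph{lines peeled along} $u$ are
\begin{equation}\label{peel}
\eta^{f,u}_j(t):=F_f\big(u_1,\dots,u_{j-1},t^{\times(r-j+1)}\big)-F_f\big(u_1,\dots,u_j,t^{\times(r-j)}\big)\quad\mbox{for}~1\le j\le p.
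\end{equation}

Now let $y\in\W_p$ and $b\in\W_1$. We take as marks the times which maximize
\begin{equation}\label{Phi}
\Phi_{y,b}(t_1,\dots,t_p):=F_y(t_1,\dots,t_p)-b(t_1)-\dots-b(t_p).
\end{equation}
We peel all the lines of $y$ along these marks. Starting from $b$, we then put the lines back in the reverse order, each as the lowest line seen from its own mark. Thus we look for $x\in\W_{p+1}$ such that
\begin{equation}\label{relation}
\eta^{x,u}_j=\eta^{y,u}_j\quad\mbox{for}~1\le j\le p,\qquad\mbox{and}\qquad b(t)=F_x(u,t)-F_x(u,0).
\end{equation}
Our first result says that this is possible exactly for the above choice of marks.

\begin{theorem}\label{det}
Let $p\ge1$ and $u\in[0,1]^p$. The relations \eqref{relation} define a bijection between the watermelons $x\in\W_{p+1}$ and the pairs $(y,b)\in\W_p\times\W_1$ such that $u$ maximizes $\Phi_{y,b}$. The bijection does not depend on the order of the marks.
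\end{theorem}

We write $(y,b)=\Theta(x,u)$. When $\Phi_{y,b}$ has a unique maximizer, regarded as a multiset of $\R/\Z$, we call $V(y,b):=x$ the \emph{Vervaat transform} of $(y,b)$. Here is the main result.

\begin{theorem}\label{main}
Let $n\ge2$, let $Y$ be a Brownian watermelon of rank $n-1$, and let $B$ be an independent standard Brownian bridge. Then $\Phi_{Y,B}$ almost surely has a unique maximizer $\{U_1,\dots,U_{n-1}\}$, and
\begin{itemize}
\item $V(Y,B)$ is a Brownian watermelon of rank $n$;
\item $\{U_1,\dots,U_{n-1}\}$ is distributed as a set of $n-1$ independent uniform points of $[0,1]$, and is independent of $V(Y,B)$.
\end{itemize}
Conversely, if $X$ is a Brownian watermelon of rank $n$ and $U$ is uniform on $[0,1]^{n-1}$ and independent of $X$, then $\Theta(X,U)$ has the law of $(Y,B)$. In particular, $(F_X(U,t)-F_X(U,0);\,0\le t\le1)$ is a standard Brownian bridge.
\end{theorem}

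Adding the bridges one at a time gives the following.

\begin{corollary}\label{full}
Let $B_1,\dots,B_n$ be independent standard Brownian bridges. Put $X^{(1)}:=B_1$ and $X^{(j)}:=V(X^{(j-1)},B_j)$, and let $U^{(j)}$ be the set of $j-1$ marks used at step $j$. Then $X^{(n)}$ is a Brownian watermelon of rank $n$, each $U^{(j)}$ is a set of independent uniform points, and $X^{(n)},U^{(2)},\dots,U^{(n)}$ are independent. Almost surely they determine $B_1,\dots,B_n$.
\end{corollary}

The output of $V$ is seen from time $0$, while Vervaat's excursion is seen from the time of the minimum. This makes no difference in law.

\begin{corollary}\label{root}
For every $v$, the map $\theta_v$ preserves the law of the Brownian watermelon of any rank. In the setting of Theorem \ref{main}, if $U_1$ is the smallest mark, then $\theta_{U_1}V(Y,B)$ is a Brownian watermelon of rank $n$, independent of the marks. Its lowest line is the lowest line of $\theta_{U_1}Y$.
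\end{corollary}

For $n=2$ the mark $U_1$ is the time of the minimum of $B-Y$, and $\theta_{U_1}V(Y,B)=(\theta_{U_1}B,\theta_{U_1}Y)$. Taking the difference of the two lines gives Theorem \ref{VB}. We treat only bridges with a common endpoint. An analog for $n\ge3$ of the decomposition in \cite{LPT}, where the endpoints differ, is left open.

Several of our tools have antecedents. Functions like \eqref{passage}, and their description as limits of determinants, are familiar from Noumi and Yamada \cite{NY}, Biane et al.\ \cite{BBO} and Dauvergne et al.\ \cite{DOV}. The map \eqref{theta} is a continuous form of Sch\"utzenberger's promotion of rectangular tableaux, whose relation to cyclic symmetry is developed by Rhoades \cite{Rhoades} and Frieden \cite{Frieden}. In rank $2$, the first assertion of Corollary \ref{root} is the re-rooting invariance of the Brownian tree, which goes back to Aldous \cite{Aldous}. Our plan of passing to the limit in a bijection for lattice paths follows \cite{Vervaat,LPT}.

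\medskip
\noindent\textbf{Organization of the paper:}
\begin{itemize}
\item In Section \ref{s2} we show that a watermelon can be read from any root (Subsections \ref{s21} and \ref{s22}), and describe how peeled lines depend on the marks (Subsection \ref{s23}).
\item In Section \ref{s3} we prove Theorem \ref{det}, constructing first $\Theta$ (Subsection \ref{s31}) and then $V$ (Subsection \ref{s32}).
\item In Section \ref{s4} we obtain a cycle lemma for $n$ lattice paths (Subsection \ref{s41}), from which we derive Theorem \ref{main} (Subsection \ref{s42}) and its corollaries (Subsection \ref{s43}).
\end{itemize}

\section{Re-rooting and peeling of watermelons}\label{s2}

Everything in this section is deterministic. In order to cover lattice paths as well, we fix a \emph{period} $m>0$ and a \emph{level} $c\in\R$. A watermelon of rank $r$ with \emph{root} $u\in\R$ is now a continuous map $f:[u,u+m]\to\R^r$ with $f_1\ge\dots\ge f_r$, $f_j(u)=0$ and $f_j(u+m)=c$. Its passage function is defined on $[u,u+m]^r$ by \eqref{passage}, and is $0$ if $r=0$. We write $g_\ell:=f_\ell-f_{\ell-1}$.

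\subsection{Passage functions}\label{s21}

Let $z$ be a pattern over $t$, so that $z^\ell_i\in[t_i,t_{i+\ell-1}]$, and let $t'$ be another ordered tuple. Replace each $z^\ell_i$ by the closest point of $[t'_i,t'_{i+\ell-1}]$. This gives a pattern over $t'$, because the median of three numbers is monotone in each of them. No entry moves by more than $\max_i|t_i-t'_i|$. We record two consequences.
\begin{itemize}
\item $F_f(t)$ is jointly continuous in $(f,t)$, for the uniform norm on $f$.
\item If $f$ is constant on an interval $I$, then $F_f$ does not change when one argument moves within $I$, since the entries of the pattern then move only within $I$. We say that $F_f$ is \emph{idle} on $I$.
\end{itemize}
It is also clear from \eqref{passage} that $f\mapsto F_f$ commutes with increasing homeomorphisms of time and with multiplication by positive constants. Adding a function $h$ to all the lines adds $\sum_ih(t_i)$ to $F_f$.

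\begin{lemma}\label{contract}
Let $f$ be a watermelon of rank $r\ge1$ with root $u$, and $f^-:=(f_1,\dots,f_{r-1})$. For $t\in[u,u+m]^{r-1}$,
$$F_f(u,t)=F_{f^-}(t)\qquad\mbox{and}\qquad F_f(t,u+m)=F_{f^-}(t)+c.$$
\end{lemma}

\begin{proof}
For $\ell\ge2$ the function $g_\ell$ is non-positive and vanishes at $u$ and $u+m$. Deleting the first entry of every row of a pattern over $(u,t)$ gives a pattern over $t$, and does not decrease the sum in \eqref{passage}. Conversely, a pattern over $t$ becomes a pattern over $(u,t)$ with the same sum if we prefix $u$ to every row and add the last row $(u)$. This proves the first identity. For the second, use the last entries of the rows and $g_1(u+m)=c$.
\end{proof}

Hence $F_f$ extends uniquely to a continuous symmetric function on $\R^r$ which increases by $c$ when one argument increases by $m$. Such a function, taken up to an additive constant, is called a \emph{loop} of rank $r$ and level $c$. Loops are limits of determinants in the following sense.

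\begin{lemma}\label{lift}
Let $F=F_f$ have rank $r\ge1$. For $\beta>0$ there is a map $\gamma=\gamma_\beta:\R\to\R^r$ such that:
\begin{enumerate}
\item $\det(\gamma(t_1),\dots,\gamma(t_r))>0$ if $t_1<\dots<t_r<t_1+m$;
\item $\beta^{-1}\log|\det(\gamma(t_1),\dots,\gamma(t_r))|\to F(t_1,\dots,t_r)$ as $\beta\to\infty$, if the $t_i$ are distinct modulo $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be the root of $f$ and $w_\ell:=e^{\beta g_\ell}$. For $t\in[u,u+m)$, let the $i$-th coordinate of $\gamma(t)$ be
$$w_1(t)\int_{u\le s_i\le\dots\le s_2\le t}w_2(s_2)\cdots w_i(s_i)\,ds_2\cdots ds_i,$$
which means $w_1(t)$ for $i=1$. Let $u\le t_1<\dots<t_r<u+m$. Take the factor $w_1(t_j)$ out of the $j$-th column of the determinant, and subtract from each column the preceding one. This leaves a determinant of size $r-1$ whose $j$-th column is an integral over $[t_j,t_{j+1}]$ of the analogous vector built from $w_2,\dots,w_r$. By multilinearity and induction,
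$$\det(\gamma(t_1),\dots,\gamma(t_r))=\int\prod_{\ell,i}w_\ell(z^\ell_i)\prod_{\ell\ge2,\,i}dz^\ell_i,$$
where the integral is over the patterns over $t$. These form a convex polytope with non-empty interior. So the determinant is positive, and (2) holds for such $t$ by Laplace's method.

Extend $\gamma$ by $\gamma(t+m):=(-1)^{r-1}e^{\beta c}\gamma(t)$. Then (2) holds in general. The move $(t_1,\dots,t_r)\mapsto(t_2,\dots,t_r,t_1+m)$ preserves the sign of the determinant. Such moves and their inverses bring any tuple as in (1) into $[u,u+m)$, which proves (1).
\end{proof}

The next inequality is of a type well known for the valuated matroids of Dress and Wenzel \cite{DW}.

\begin{lemma}\label{exchange}
Let $F$ be a loop of rank $r$, and let $S\in\R^{r-k}$ and $a,t\in\R^k$. Write $a[j\leftarrow s]$ for $a$ with its $j$-th entry replaced by $s$. Then, with $\sigma$ running over the permutations of $\{1,\dots,k\}$,
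$$F(S,t)-F(S,a)\le\max_\sigma\sum_{j=1}^k\Big(F\big(S,a[j\leftarrow t_{\sigma(j)}]\big)-F(S,a)\Big).$$
\end{lemma}

\begin{proof}
By continuity, assume that all $r+k$ points are distinct modulo $m$. Write $[\,\cdot\,]$ for the determinant of Lemma \ref{lift}. The vectors $\gamma(s)$, for $s$ in $(S,a)$, form a basis. By Cramer's rule, the coordinate of $\gamma(t_i)$ along $\gamma(a_j)$ is $M_{ij}:=[S,a[j\leftarrow t_i]]/[S,a]$, and $[S,t]/[S,a]=\det M$. Now use $|\det M|\le k!\max_\sigma\prod_j|M_{\sigma(j)j}|$ and let $\beta\to\infty$.
\end{proof}

\subsection{Change of root}\label{s22}

For a loop $F$ of rank $r$ and $v\in\R$, put
$$F^v_j(t):=F\big(v^{\times(r-j)},t^{\times j}\big)-F\big(v^{\times(r-j+1)},t^{\times(j-1)}\big)\quad\mbox{for}~v\le t\le v+m,~1\le j\le r.$$
If $f$ has root $u$, Lemma \ref{contract} gives $F_f(u^{\times(r-j)},t^{\times j})=F_{(f_1,\dots,f_j)}(t^{\times j})=f_1(t)+\dots+f_j(t)$. Thus $(F_f)^u=f$. We show that any other point can serve as the root.

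\begin{proposition}\label{reroot}
For every loop $F$ and $v\in\R$, $F^v$ is a watermelon with root $v$, and its passage function is $F-F(v^{\times r})$. Hence $F\mapsto F^v$ is a bijection from loops to watermelons with root $v$.
\end{proposition}

\begin{proof}
In this proof, let $f:=F^v$ and $g_\ell:=f_\ell-f_{\ell-1}$. Clearly $f_j(v)=0$ and $f_j(v+m)=c$. Apply Lemma \ref{exchange} with $S=(v^{\times(r-j-1)},t^{\times(j-1)})$ to the pairs $(v,v)$ and $(t,t)$. This gives $f_j(t)+f_{j+1}(t)\le2f_j(t)$, so $f$ is a watermelon.

To identify $F_f$, take a large integer $M$, and put $x_a:=v+am/M$ and $\gamma_a:=\gamma_\beta(x_a)$ for $0\le a<M$. For $a\ge r$, let $\varphi_i(a)$ be $(-1)^{i-1}$ times the coordinate of $\gamma_a$ along $\gamma_{r-i}$ in the basis $\gamma_0,\dots,\gamma_{r-1}$. For $1\le j\le r$ and $r\le a_1<\dots<a_j<M$,
\begin{equation}\label{minor}
\det\big(\varphi_i(a_k)\big)_{i,k\le j}=\frac{\det(\gamma_0,\dots,\gamma_{r-j-1},\gamma_{a_1},\dots,\gamma_{a_j})}{\det(\gamma_0,\dots,\gamma_{r-1})}>0.
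\end{equation}

Define recursively $\varphi^1_i:=\varphi_i$, $\psi_\ell:=\varphi^\ell_1$ and
$$\varphi^{\ell+1}_i(a):=\frac{\varphi^\ell_{i+1}(a)}{\psi_\ell(a)}-\frac{\varphi^\ell_{i+1}(a-1)}{\psi_\ell(a-1)}\quad\mbox{for}~a\ge r+\ell.$$
Provided that $\psi_1,\dots,\psi_{j-1}$ do not vanish, the column operations used for Lemma \ref{lift} give
\begin{equation}\label{sum}
\det\big(\varphi_i(a_k)\big)_{i,k\le j}=\sum_z\prod_{\ell,i}\psi_\ell(z^\ell_i),
\end{equation}
where the sum is over the integer patterns over $(a_1,\dots,a_j)$ with $z^\ell_i<z^{\ell+1}_i\le z^\ell_{i+1}$. When $a_1,\dots,a_j$ are the consecutive integers $a-j+1,\dots,a$, there is only one such pattern, and the sum equals
\begin{equation}\label{single}
\prod_{\ell=1}^j\ \prod_{i=a-j+\ell}^{a}\psi_\ell(i).
\end{equation}
The function $\psi_j$ appears in \eqref{single} only through the factor $\psi_j(a)$. By \eqref{minor}, Lemma \ref{lift} and induction on $j$, it follows that $\psi_j>0$, and that $\beta^{-1}\log\psi_j(a)$ has a limit $\widehat g_j(a)$ as $\beta\to\infty$.

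Below, $o(1)$ denotes a quantity which tends to $0$ as $M\to\infty$, uniformly in the grid points. By \eqref{minor}, \eqref{single} and the uniform continuity of $F$,
$$\sum_{\ell=1}^j\sum_{i=a-j+\ell}^a\widehat g_\ell(i)=F\big(v^{\times(r-j)},x_a^{\times j}\big)-F(v^{\times r})+o(1)=\sum_{\ell=1}^j(j-\ell+1)g_\ell(x_a)+o(1).$$
By induction on $j$, we get $\widehat g_j(a)=g_j(x_a)+o(1)$. Now take $j=r$ in \eqref{minor} and \eqref{sum}, and let $\beta\to\infty$:
$$F(x_{a_1},\dots,x_{a_r})-F(v^{\times r})=\max_z\sum_{\ell,i}g_\ell\big(x_{z^\ell_i}\big)+o(1).$$
Let $M\to\infty$ with $x_{a_i}\to t_i$, where $v<t_1<\dots<t_r<v+m$. The rescaled integer patterns approximate the polytope of patterns over $t$, so the right side tends to $F_f(t)$. The identity extends to all $t$ by symmetry, continuity and translation by $m$.
\end{proof}

In particular, for $m=1$ and $c=0$, the map $\theta_v$ of \eqref{theta} sends $\W_r$ to itself, and
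\begin{equation}\label{cov}
F_{\theta_vf}(t_1,\dots,t_r)=F_f(v+t_1,\dots,v+t_r)-F_f(v^{\times r}).
\end{equation}

\subsection{Peeling}\label{s23}

For a loop $F$ of rank $r\ge1$ and $v\in\R$, put
$$F/v:=F(v,\,\cdot\,)\qquad\mbox{and}\qquad D_vF(t):=F(t^{\times r})-F\big(v,t^{\times(r-1)}\big)\quad\mbox{for}~t\in\R.$$
Then $D_vF(v)=0$ and $D_vF(t+m)=D_vF(t)+c$. On $[v,v+m]$, $D_vF$ is the lowest line of $F^v$. By Proposition \ref{reroot} and Lemma \ref{contract}, $F/v$ is the loop of rank $r-1$ defined by the other lines of $F^v$. This yields:

\begin{corollary}\label{glue}
Let $F'$ be a loop of rank $r-1$ and level $c$, and let $\eta$ be continuous with $\eta(v)=0$ and $\eta(t+m)=\eta(t)+c$. There is a loop $F$ with $F/v=F'$ and $D_vF=\eta$ if and only if $r=1$ or $\eta\le D_vF'$. It is then unique.
\end{corollary}

The lines peeled from $F$ along $(u_1,\dots,u_p)$ are $\eta_j:=D_{u_j}(F/u_1/\cdots/u_{j-1})$, in agreement with \eqref{peel}. By Corollary \ref{glue}, these lines and the \emph{remainder} $F(u_1,\dots,u_p,\,\cdot\,)$ determine $F$. Replacing $u_j$ by $u_j+m$ only subtracts $c$ from $\eta_j$.

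Write $\seg vt$ for the closed interval with endpoints $v$ and $t$, in either order.

\begin{lemma}\label{rec}
Let $F$ be a loop of rank $r\ge2$. For $v,t\in[u,u+m]$,
\begin{equation}\label{R}
D_vF(t)=D_uF(t)+\min_{\seg vt}\big(D_v(F/u)-D_uF\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $f:=F^u$. In a pattern over $(v,t^{\times(r-1)})$, row $\ell$ consists of copies of $t$ and one further entry $z_\ell$. The only constraint is that $v=z_1,z_2,\dots,z_r,z_{r+1}=t$ be monotone. Hence
$$D_vF(t)=\min_z\sum_{\ell=1}^r\big(g_\ell(t)-g_\ell(z_\ell)\big)=\min_z\sum_{\ell=1}^r\big(f_\ell(z_{\ell+1})-f_\ell(z_\ell)\big).$$
For fixed $z_r=s$, the minimum of the first $r-1$ terms is $D_v(F/u)(s)$, by the same formula in rank $r-1$. Since $f_r=D_uF$, minimizing over $s$ gives \eqref{R}.
\end{proof}

Suppose that two consecutive marks $u,v$, with $v\in[u,u+m]$, are exchanged. By the symmetry of $F$, only the two corresponding lines change, and their sum is preserved. By \eqref{R}, the pair $(\eta,\zeta)$ peeled along $(u,v)$ and the pair $(\eta',\zeta')$ peeled along $(v,u)$ are related by
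\begin{equation}\label{move}
\eta'(t)=\eta(t)+\min_{\seg vt}(\zeta-\eta),\qquad\zeta'(t)=\zeta(t)-\min_{\seg vt}(\zeta-\eta)\quad\mbox{for}~t\in[u,u+m].
\end{equation}
This is Pitman's transform, run in both directions from $v$. It does not involve the other lines.

When all $r$ lines are peeled, changing the last mark only adds a constant to the last line. One can pass from any sequence of $r$ marks to any other by changes of the last mark and exchanges of neighbors. So once the marks are known, $V$ and $\Theta$ are computed by finitely many moves \eqref{move}.

\section{Construction of the Vervaat transform}\label{s3}

In this section we prove Theorem \ref{det}. For the construction of $\Theta$ we allow a perturbation, which will break the ties in \eqref{Phi} for lattice paths.

\subsection{Removing a line}\label{s31}

Fix $\varepsilon\in\{0,1\}$, a loop $F$ of rank $p+1$ and level $c$, and marks $u=(u_1,\dots,u_p)$ with $p\ge1$.
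\begin{itemize}
\item If $\varepsilon=0$, we make no assumption, and put $N_v:=0$ for all $v$.
\item If $\varepsilon=1$, we assume that $m\ge2$ is an integer, that the marks are integers distinct modulo $m$, and that $F$ is idle on each $[u_j-1,u_j]$. We let $N_v$ be the continuous function which vanishes on $[v,v+m-1]$, is linear on $[v+m-1,v+m]$, and satisfies $N_v(t+m)=N_v(t)+1$.
\end{itemize}
Let $\eta_1,\dots,\eta_p$ be the lines peeled from $F$ along $u$. We say that a loop $H$ of rank $p$ and level $c+\varepsilon$ \emph{matches $F$ along $u$} if the lines peeled from $H$ along $u$ are $\eta_j+N_{u_j}$. This property is unaffected if a mark is translated by $m$. For $\varepsilon=0$ it is the first relation in \eqref{relation}.

\begin{proposition}\label{remove}
There is a unique loop $H$ which matches $F$ along $u$, and it matches $F$ along every reordering of $u$. Moreover, with $b:=F(u,\,\cdot\,)-F(u,0)$, we have for all $t\in\R^p$,
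\begin{equation}\label{ineq}
H(t)-\sum_{i=1}^pb(t_i)\le H(u)-\sum_{j=1}^pb(u_j)+\max_\sigma\sum_{j=1}^pN_{u_j}(t_{\sigma(j)}).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Existence.} Uniqueness follows from Corollary \ref{glue}. We prove by induction on $p$ that $H$ exists and that
\begin{equation}\label{dom}
D_vH\ge D_vF+N_v\quad\mbox{for every $v$ at distance at least $\varepsilon$ from}~\{u_1,\dots,u_p\}+m\Z.
\end{equation}
The difference of the two sides of \eqref{dom} has period $m$, both in $v$ and in the time variable $t$. So we may assume that $v\in[u_1+\varepsilon,u_1+m-\varepsilon]$ and $t\in[u_1,u_1+m]$. Then
\begin{equation}\label{NN}
N_{u_1}(s)\le N_{u_1}(t)\quad\mbox{and}\quad N_v(s)\ge N_v(t)\quad\mbox{for}~s\in\seg vt.
\end{equation}
Indeed, both functions are non-decreasing, $N_v$ vanishes on $[v,u_1+m]$, and $N_{u_1}$ vanishes on $[u_1,v]$.

For $p=1$ take $H:=\eta_1+N_{u_1}$. Using $s=v$ in \eqref{NN} and in the minimum in \eqref{R}, we get
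$$D_vH(t)=H(t)-H(v)\ge\eta_1(t)-\eta_1(v)\ge D_vF(t)\ge D_vF(t)+N_v(t).$$

For $p\ge2$, let $H'$ match $F':=F/u_1$ along $(u_2,\dots,u_p)$. By the induction hypothesis \eqref{dom} at $v=u_1$ and by Corollary \ref{glue},
$$D_{u_1}H'\ge D_{u_1}F'+N_{u_1}\ge\eta_1+N_{u_1}.$$
So there is a loop $H$ with $H/u_1=H'$ and $D_{u_1}H=\eta_1+N_{u_1}$, and it matches $F$ along $u$. By \eqref{R}, the induction hypothesis and \eqref{NN},
\begin{align*}
D_vH(t)&=\eta_1(t)+N_{u_1}(t)+\min_{\seg vt}\big(D_vH'-\eta_1-N_{u_1}\big)\\
&\ge\eta_1(t)+\min_{\seg vt}\big(D_vF'-\eta_1\big)+N_v(t)=D_vF(t)+N_v(t).
\end{align*}

\emph{Reordering.} It suffices to exchange two consecutive marks. Call them $w,v$, with $v\in[w+\varepsilon,w+m-\varepsilon]$. The corresponding lines are $(\eta,\zeta)$ for $F$ and $(\eta+N_w,\zeta+N_v)$ for $H$. Let $(\eta',\zeta')$ and $(\widehat\eta,\widehat\zeta)$ be the lines after the exchange. Since sums are preserved, we only need to show that $\Delta:=\widehat\eta-\eta'-N_v$ vanishes. This function has period $m$. With $h:=\zeta-\eta$, \eqref{move} gives
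$$\Delta(t)=N_w(t)-N_v(t)+\min_{\seg vt}(h+N_v-N_w)-\min_{\seg vt}h\quad\mbox{for}~t\in[w,w+m].$$
There is nothing to prove if $\varepsilon=0$. If $\varepsilon=1$, then $h$ is constant on $[v-1,v]$ and on $[w+m-1,w+m]$, because $F$ is idle there. We distinguish three cases.
\begin{itemize}
\item If $v\le t\le w+m-1$, then $N_v$ and $N_w$ vanish on $[v,t]$, so $\Delta(t)=0$.
\item If $w\le t\le v$, then $N_w=0$ and $N_v\ge N_v(t)$ on $[t,v]$. We have $N_v=N_v(t)$ on $[t,\max(t,v-1)]$, and $h$ attains its minimum over $[t,v]$ on that subinterval. So $\Delta(t)=0$.
\item If $w+m-1\le t\le w+m$, then $\Delta(t)=\min\big(N_w(t),\,h(w+m)-\min_{[v,w+m]}h\big)$. This is non-negative and non-decreasing in $t$, and $\Delta(w+m)=\Delta(w)=0$. So again $\Delta(t)=0$.
\end{itemize}

\emph{The inequality.} Fix $j$, and reorder the marks so that $u_j$ comes last. Let $\eta$ be the last line peeled from $F$ in this order. Just before that step we have a loop of rank $2$, whose lines seen from $u_j$ are $b-b(u_j)\ge\eta$. The last line peeled from $H$ is $s\mapsto H(u[j\leftarrow s])-H(u)$. Therefore
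$$H(u[j\leftarrow s])-H(u)=\eta(s)+N_{u_j}(s)\le b(s)-b(u_j)+N_{u_j}(s)\quad\mbox{for all}~s\in\R.$$
Lemma \ref{exchange}, applied to $H$ with $S$ empty and $a=u$, now gives \eqref{ineq}.
\end{proof}

\subsection{Adding a line}\label{s32}

In this subsection $\varepsilon=0$ and $c=0$.

\begin{proposition}\label{add}
Let $H$ be a loop of rank $p\ge1$, let $b$ be continuous with period $m$, and let $u$ maximize $H(t)-\sum_ib(t_i)$. Then there is a unique loop $F$ of rank $p+1$ such that $H$ matches $F$ along $u$, and $F(u,\,\cdot\,)-b$ is constant.
\end{proposition}

\begin{proof}
Uniqueness follows from Corollary \ref{glue}. We prove existence by induction on $p$. For $p=1$ the hypothesis reads $D_uH\le b-b(u)$, and Corollary \ref{glue} applies.

Let $p\ge2$, and put $v:=u_1$ and $w:=u_2$. We may assume that $v\in[w,w+m]$. The marks $(w,u_3,\dots,u_p)$ are maximizing for $(H/v,b)$, and $(v,u_3,\dots,u_p)$ are maximizing for $(H/w,b)$. Let $F_v$ and $F_w$ be the corresponding loops of rank $p$, given by the induction hypothesis. Along $(u_3,\dots,u_p)$, the loops $F_v/w$ and $F_w/v$ have the same peeled lines, namely those of $H/v/w$, and the same remainder $b$. Thus they are equal, and we call this loop $G$.

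Let $(\eta,\zeta)$ and $(\eta',\zeta')$ be the lines peeled from $H$ along $(w,v)$ and along $(v,w)$. Then $\zeta=D_vF_w$ and $\zeta'=D_wF_v$. In particular $\zeta\le D_vG$, by Corollary \ref{glue}. For $t\in[w,w+m]$, apply \eqref{R} to $F_v$ with root $w$, and use $\zeta-\zeta'=\eta'-\eta$:
$$D_vF_v(t)=\zeta'(t)+\min_{\seg vt}(D_vG-\zeta')\ge\zeta'(t)+\min_{\seg vt}(\eta'-\eta).$$
By \eqref{move}, $(\eta'-\eta)(s)=\min_{\seg vs}(\zeta-\eta)$. This is smallest over $s\in\seg vt$ at $s=t$, and is at most $(\zeta-\eta)(s)$. Hence
$$D_vF_v(t)\ge\zeta'(t)+\eta'(t)-\eta(t)=\zeta(t)\ge\eta'(t)=D_vH(t).$$
By Corollary \ref{glue}, there is a loop $F$ with $F/v=F_v$ and $D_vF=D_vH$. It has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
Take $m=1$ and $c=\varepsilon=0$, and identify $\W_r$ with the loops of rank $r$ by Proposition \ref{reroot}. By Proposition \ref{remove}, each $x$ determines a unique pair $(y,b)$ satisfying \eqref{relation}. This pair does not depend on the order of the marks, and $u$ maximizes $\Phi_{y,b}$ by \eqref{ineq}. By Proposition \ref{add}, every pair for which $u$ is a maximizer comes from exactly one $x$.
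\end{proof}

Since passage functions are jointly continuous, the quadruples $(x,u,y,b)$ satisfying \eqref{relation} form a closed set. It follows that $\Theta$ and $V$ are Borel maps.

\section{The Vervaat transform of Brownian watermelons}\label{s4}

We now determine the law of the transform, first for lattice paths and then in the Brownian limit. Throughout, $n=p+1\ge2$.

\subsection{A cycle lemma for $n$ lattice paths}\label{s41}

Call a family of continuous functions a \emph{lattice family} if they take integer values at the integers and, on each interval $[i-1,i]$ with $i\in\Z$, all are constant except at most one, which has slope $1$.

\begin{lemma}\label{lattice}
Let $F$ be a loop of rank $r$ with integer period and level. If the lines peeled along one sequence of $r$ integers form a lattice family, then the same is true for every sequence of $r$ integers. The sum of the lines is the same up to a constant.
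\end{lemma}

\begin{proof}
Changing the last mark, or translating a mark by $m$, adds an integer constant to one line. So it suffices to consider the move \eqref{move}. Let $h:=\zeta-\eta$ and $\mu(t):=\min_{\seg vt}h$. Since $h$ is linear between consecutive integers, $\mu$ is an integer at the integers. Since $\eta$ and $\zeta$ are non-decreasing,
\begin{align*}
0\le\mu(t)-\mu(t')\le\max_{s\in[t,t']}\big(h(t)-h(s)\big)\le\eta(t')-\eta(t)&\quad\mbox{for}~v\le t\le t',\\
0\le\mu(t')-\mu(t)\le\max_{s\in[t,t']}\big(h(t')-h(s)\big)\le\zeta(t')-\zeta(t)&\quad\mbox{for}~t\le t'\le v.
\end{align*}
Thus $\eta'=\eta+\mu$ and $\zeta'=\zeta-\mu$ are non-decreasing and integer-valued at the integers. On each unit interval their sum $\eta+\zeta$ is linear with slope $0$ or $1$. So one of them is constant there, and the other has the slope of the sum.
\end{proof}

Fix $k\ge1$ and the period $m:=nk+p$. We consider two finite sets.
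\begin{itemize}
\item $\mathcal A_k$ is the set of watermelons $x$ of rank $n$, root $0$ and level $k$ whose lines form a lattice family. Such an $x$ is constant on exactly $p$ of the $m$ unit intervals. We take their right endpoints as the marks $u_1,\dots,u_p$.
\item $\mathcal B_k$ is the set of pairs $(y,b)$, where $y$ is a watermelon of rank $p$, root $0$ and level $k+1$, $b$ goes from $b(0)=0$ to $b(m)=k$, and $(y_1,\dots,y_p,b)$ is a lattice family. Exactly one line rises on each unit interval, because $p(k+1)+k=m$.
\end{itemize}
An element of $\mathcal A_k$ is a standard Young tableau of shape $n\times k$ shuffled with $p$ blanks. An element of $\mathcal B_k$ is a standard Young tableau of shape $p\times(k+1)$ shuffled with $k$ blanks.

For $x\in\mathcal A_k$, apply Proposition \ref{remove} with $\varepsilon=1$ to $F=F_x$. Put $\Theta_k(x):=(H^0,b)$, where $H^0$ is the watermelon of $H$ with root $0$.

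\begin{theorem}\label{cycle}
The map $\Theta_k$ is a bijection from $\mathcal A_k$ to $\mathcal B_k$. If $\Theta_k(x)=(y,b)$, the marks of $x$ form, up to order, the unique maximizer of
\begin{equation}\label{disc}
F_y(t_1,\dots,t_p)-\sum_{i=1}^p\Big(b(t_i)+\frac{t_i}m\Big)\quad\mbox{over}~t\in\{1,\dots,m\}^p.
\end{equation}
\end{theorem}

\begin{proof}
The lines of $x$ are those peeled along $(0,\dots,0)$, and the lines peeled along $(u_1,\dots,u_p,0)$ are $\eta_1,\dots,\eta_p,b$. By Lemma \ref{lattice}, the latter form a lattice family which is constant on each $[u_j-1,u_j]$. Therefore $(\eta_1+N_{u_1},\dots,\eta_p+N_{u_p},b)$ is a lattice family. By Lemma \ref{lattice} applied to $H$, the lines of $y=H^0$ form a lattice family, whose sum rises on the same intervals as $\sum_j(\eta_j+N_{u_j})$. So $(y,b)\in\mathcal B_k$.

For an integer $s$ we have $N_{u_j}(s)=\lfloor(s-u_j)/m\rfloor\le(s-u_j)/m$, with equality only if $s\equiv u_j$ modulo $m$. So \eqref{ineq} shows that $u$ and its reorderings are the only maximizers of \eqref{disc}. Thus $(y,b)$ determines the marks, then the lines $\eta_j$, and then $x$. This proves that $\Theta_k$ is injective.

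By the hook length formula \cite{FRT}, the number of standard Young tableaux of shape $r\times c$ is $(rc)!\prod_{i=0}^{r-1}i!/(c+i)!$. Hence
$$|\mathcal A_k|=\binom mp(nk)!\prod_{i=0}^{p}\frac{i!}{(k+i)!}\qquad\mbox{and}\qquad|\mathcal B_k|=\binom mk\big(p(k+1)\big)!\prod_{i=0}^{p-1}\frac{i!}{(k+1+i)!}.$$
Both numbers equal $m!\prod_{i=0}^{p-1}i!\big/\prod_{i=0}^p(k+i)!$, so $\Theta_k$ is a bijection.
\end{proof}

For $n=2$, Theorem \ref{cycle} is a form of the cycle lemma of Dvoretzky and Motzkin \cite{DM}.

\subsection{The Brownian limit}\label{s42}

A \emph{Poisson watermelon} of rank $r$ and level $k$ is a family $Z=(Z_1,\dots,Z_r)$ of independent Poisson processes on $[0,1]$ with a common rate, conditioned on $Z_1\ge\dots\ge Z_r$ at all times and on $Z_i(1)=k$ for all $i$. Its law does not depend on the rate. We include a short derivation of its invariance principle.

\begin{lemma}\label{donsker}
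As $k\to\infty$, the process $(k^{-1/2}(Z_i(t)-kt);\,1\le i\le r,\,0\le t\le1)$ converges weakly, in the Skorokhod topology, to the Brownian watermelon of rank $r$.
\end{lemma}

\begin{proof}
Take the rate equal to $k$, and put $\xi_i:=Z_i+r-i$, so that the ordering means that the $\xi_i$ do not collide. Let $\mathbb Q_k$ be the Doob transform, by $\Delta(\xi):=\prod_{i<j}(\xi_i-\xi_j)$, of the independent processes killed at their first collision. O'Connell and Yor \cite{OY} proved that under $\mathbb Q_k$ the process $Z$ is a fixed continuous functional of independent Poisson processes. They deduced that $k^{-1/2}(Z_i(t)-kt)$ converges weakly under $\mathbb Q_k$ to the ordered eigenvalues of Hermitian Brownian motion started at $0$.

Let $\pi_\lambda(j):=e^{-\lambda}\lambda^j/j!$ for $j\ge0$, and $\pi_\lambda(j):=0$ for $j<0$. Let $K:=k+r-1$. By the formula of Karlin and McGregor \cite{KM} and Vandermonde's determinant, the probability of going from $\xi$ to $(K,K-1,\dots,k)$ in time $\lambda/k$ without collision is
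$$\det\big(\pi_\lambda(K-j+1-\xi_i)\big)_{i,j\le r}=\lambda^{-r(r-1)/2}\,\Delta(\xi)\prod_{i=1}^r\pi_\lambda(K-\xi_i).$$
So for $s<1$, the law of the Poisson watermelon on $[0,s]$ has the density
$$(1-s)^{-r(r-1)/2}\prod_{i=1}^r\frac{\pi_{k(1-s)}(K-\xi_i(s))}{\pi_k(K-\xi_i(0))}$$
with respect to $\mathbb Q_k$. Put $z_i:=k^{-1/2}(Z_i(s)-ks)$. By the local limit theorem for the Poisson distribution, this density equals
$$(1-s)^{-r^2/2}\exp\Big(-\frac{|z|^2}{2(1-s)}\Big)+o(1),$$
uniformly in $z$. The limit is bounded and continuous, and it is the density on $[0,s]$ of the Hermitian Brownian bridge with respect to Hermitian Brownian motion. This proves convergence on $[0,s]$ for every $s<1$. The law of $Z$ is invariant under $Z_i(t)\mapsto k-Z_{r+1-i}((1-t)-)$, which controls the oscillations on $[1/2,1]$ and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be uniform on $\mathcal A_k$, with its marks $u_1,\dots,u_p$ listed in uniformly random order. By Theorem \ref{cycle}, $(y,b):=\Theta_k(x)$ is uniform on $\mathcal B_k$. Let $\tau_1<\dots<\tau_m$ be the order statistics of $m$ independent uniform variables on $[0,1]$, independent of $(x,u)$. To a lattice family on $[0,m]$ we associate the counting processes which perform its $i$-th step at time $\tau_i$.

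A uniform arrangement of $m$ given letters, placed at the times $\tau_i$, is the same as an assignment of independent uniform times to the letters. For $\mathcal A_k$ the order constraint does not involve the blanks, and for $\mathcal B_k$ it does not involve the steps of $b$. Consequently:
\begin{itemize}
\item $x$ gives a Poisson watermelon of rank $n$ and level $k$, and $(\tau_{u_1},\dots,\tau_{u_p})$ is independent of it and uniform on $[0,1]^p$;
\item $(y,b)$ gives two independent Poisson watermelons, one of rank $p$ and level $k+1$, the other of rank $1$ and level $k$.
\end{itemize}

Let $\rho:[0,1]\to[0,m]$ be the piecewise linear increasing homeomorphism with $\rho(\tau_i)=i-\frac12$. Composed with $\rho$, each lattice path differs by at most $1$ from its counting process. Also $\rho^{-1}(i)\in[\tau_i,\tau_{i+1}]$, where $\tau_{m+1}:=1$. Define $U^k_j:=\rho^{-1}(u_j)$ and
$$X^k_i(t):=\frac{x_i(\rho(t))-kt}{\sqrt k},\qquad Y^k_i(t):=\frac{y_i(\rho(t))-(k+1)t}{\sqrt k},\qquad B^k(t):=\frac{b(\rho(t))-kt}{\sqrt k}.$$
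These paths belong to $\W_n$, $\W_p$ and $\W_1$ respectively. The largest spacing of the $\tau_i$ tends to $0$ in probability. So by Lemma \ref{donsker}, $(X^k,U^k)$ converges weakly to $(X,U)$ and $(Y^k,B^k)$ converges weakly to $(Y,B)$, where each pair has the product law described in the theorem.

We have $|N_{u_j}|\le1$ on $[0,m]$. By the behavior of passage functions under time changes, scaling and addition of a common function, the definition of $\Theta_k$ gives
$$\sup_{[0,1]}\big|\eta_j^{Y^k,U^k}-\eta_j^{X^k,U^k}\big|\le\frac2{\sqrt k}\qquad\mbox{and}\qquad B^k(t)=F_{X^k}(U^k,t)-F_{X^k}(U^k,0).$$
The quadruples $(X^k,U^k,Y^k,B^k)$ are tight. By joint continuity of passage functions, any subsequential limit $(X,U,Y,B)$ satisfies \eqref{relation} almost surely. By Theorem \ref{det}, this means that $(Y,B)=\Theta(X,U)$. The converse part of the theorem is proved.

It remains to check that the maximizer is unique. Given $Y$, the process $\Phi_{Y,B}$ is Gaussian and continuous on the compact space of multisets of $p$ points of $\R/\Z$. Two distinct multisets of the same size differ at some point other than $0$, so the corresponding increment of $\Phi_{Y,B}$ has positive variance. By Kim and Pollard \cite[Lemma 2.6]{KP}, a continuous Gaussian process on a compact metric space, all of whose increments between distinct points have positive variance, almost surely attains its maximum at only one point. In the above coupling $U$ is a maximizer, by Theorem \ref{det}. Hence the maximizer is $\{U_1,\dots,U_p\}$ and $V(Y,B)=X$ almost surely, which gives the direct part.
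\end{proof}

\subsection{Iteration and re-rooting}\label{s43}

\begin{proof}[Proof of Corollary \ref{full}]
Suppose that the distributional assertions hold for $n-1$. The pair $(X^{(n-1)},B_n)$ is independent of $(U^{(2)},\dots,U^{(n-1)})$, and has the law required in Theorem \ref{main}. That theorem gives the assertions for $n$. The bridges are recovered from $(X^{(j-1)},B_j)=\Theta(X^{(j)},U^{(j)})$ for $j=n,\dots,2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{root}]
By \eqref{cov}, replacing $(y,b)$ by $(\theta_vy,\theta_vb)$ translates the maximizer by $-v$. It follows from \eqref{cov} and \eqref{relation} that
$$V(\theta_vy,\theta_vb)=\theta_vV(y,b).$$
In rank $1$, $\theta_v$ preserves the law of the Brownian bridge, whose increments are cyclically exchangeable. If $\theta_v$ preserves the Brownian watermelon of rank $n-1$, then $(\theta_vY,\theta_vB)$ has the law of $(Y,B)$. By Theorem \ref{main} and the above identity, $\theta_v$ then preserves the Brownian watermelon of rank $n$. This proves the first assertion by induction.

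The second assertion follows by conditioning on the marks, which are independent of $V(Y,B)$. The last one is the case $j=1$ of \eqref{relation}.
\end{proof}

\end{document}
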